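\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KD}{\mathbf{K}_{\mathcal{D}}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\rmod}{\mbox{\rm Mod--}R}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\lek}{\preccurlyeq}

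\title{Direct sums, deconstructible classes and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C48. Secondary: 03C45, 03C60, 03C75, 16D90}

\begin{document}

\begin{abstract}
We show that the restriction to a deconstructible class of any abstract elementary class of modules closed under direct sums is stable and tame. Amalgamation is not assumed, and the bound on the stability cardinals is optimal. This extends the stability theorem of Mazari-Armida and Trlifaj and answers their question on tameness.

In particular, every abstract elementary class of modules with pure embeddings that is closed under finite direct sums is stable. We also prove in ZFC that every abstract elementary class of modules with amalgamation is stable, which was known assuming tameness or a strongly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

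Complete first-order theories of modules are stable, by work of Fisher \cite{Fis} and Baur \cite{Bau}. Mazari-Armida asked whether the same is true of abstract elementary classes (AECs):

\begin{question}[{\cite[2.12]{Maz21}}]\label{mainq}
Must an AEC of modules ordered by the pure submodule relation be stable?
\end{question}

Paolini and Shelah \cite[1.2]{PS} found a counterexample (see also \cite{HMW}), so the problem is now to determine which hypotheses imply stability. Mazari-Armida and Trlifaj \cite[3.18]{MT} proved that a $\kappa^+$-deconstructible class $\md$, with embeddings, RD-embeddings or pure embeddings, is stable in every $\lambda=\lambda^\kappa$. Their classes are the restrictions to $\md$ of three particular AECs, namely $\rmod$ with these three notions of embedding. We show that any AEC closed under direct sums can be used instead, and that the resulting class is also tame.

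\smallskip
\textbf{Theorems \ref{st} and \ref{tame}.} \textit{Let $\kappa\geq\card(R)+\aleph_0$, let $\md$ be $\kappa^+$-deconstructible, and let $\K=(\mk,\lek)$ be an AEC of modules closed under direct sums with $\LS(\K)\leq\kappa$.
\begin{enumerate}
\item $(\mk\cap\md,\lek)$ is stable in every $\lambda$ with $\lambda^{2^\kappa}=\lambda$, and it is $2^{2^\kappa}$-tame.
\item If $\K$ is $\rmod$ with embeddings, RD-embeddings or pure embeddings, then $(\mk\cap\md,\lek)$ is stable in every $\lambda$ with $\lambda^\kappa=\lambda$, and it is $\kappa$-tame.
\end{enumerate}}
\smallskip

For $\md=\rmod$, part (1) answers Question \ref{mainq} positively for every class closed under finite direct sums. The exponent $2^\kappa$ cannot be lowered, even for pure embeddings (Example \ref{sharp}). The stability assertion of (2) is the theorem of \cite{MT}. The tameness assertion of (2) was proved in \cite[3.24]{MT} under amalgamation, and it is asked there whether it holds without.

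Earlier positive results, such as those of \cite{LRV,Maz23,MT}, use algebraic closure properties to keep suitable pushouts in the class. This is also true of the two recent advances closest to ours. Cox \cite{Cox26} treats uniformly stationary Kaplansky classes closed under pure extensions, and Beard and Mazari-Armida \cite{BM} obtain stability from closure under pure submodules. Those results are not restricted to AECs, and they do not cover ours: the class of Example \ref{sharp} is closed under neither pure extensions nor pure submodules, and it fails amalgamation.

Our main observation is that the pushout need not belong to the class. Given $A\lek B$ and a sufficiently closed elementary submodel $N$ of the universe, the pushout $A+(B\cap N)$ becomes a strong submodule once a fixed module $W$ is added to both sides (Lemma \ref{key}). Adding $W$ does not change Galois types. The use of the modules $B\cap N$ in this subject follows Cox \cite{Cox22,Cox26}.

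A second argument replaces direct sums by amalgamation.

\smallskip
\textbf{Theorem \ref{ap}.} \textit{Let $\K$ be an AEC of modules with amalgamation, and let $\kappa=\LS(\K)$. There is $\mu<\beth_{(2^\kappa)^+}$ such that $\K$ is stable in every $\lambda$ with $\lambda^\mu=\lambda$.}
\smallskip

Paolini and Shelah \cite[1.3, 1.4]{PS} obtained stability for such classes under the additional assumption that $\K$ is tame, or that there is a strongly compact cardinal above $\LS(\K)$. Theorem \ref{ap} removes these assumptions. Thus an unstable AEC of modules must fail both amalgamation and closure under direct sums.

Section 2 fixes the framework and proves three basic lemmas. Section 3 deals in turn with stability, tameness and classes with amalgamation. All results are theorems of ZFC.

\section{Preliminaries and basic results}

\subsection{Main framework}
Fix a unital ring $R$ and a cardinal $\kappa\geq\card(R)+\aleph_0$. Modules are right $R$-modules. We call a set or a module \emph{small} if it has cardinality at most $\kappa$.

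A submodule $A$ of $B$ is \emph{pure} if every $pp$-formula satisfied in $B$ by a tuple from $A$ is satisfied by it in $A$. It is an \emph{RD-submodule} if this holds for the formulas $\exists y\,(x=yr)$, $r\in R$. As in \cite{MT}, $\M$ stands for the class of all embeddings, of all RD-embeddings, or of all pure embeddings, and $\leq_\M$ is the corresponding submodule relation. Each of the three classes is preserved by pushouts along arbitrary homomorphisms. If $A$ and $E$ are submodules of one module, then $A+E$ is the pushout $A\oplus_{A\cap E}E$.

A class $\md$ is \emph{$\kappa^+$-deconstructible} if it consists exactly of the unions of continuous well-ordered chains that start at $0$ and whose consecutive factors are small members of $\md$. The class $\rmod$ is an example. We need the following consequence of the Hill Lemma.

\begin{fact}[{\cite[Chap.~7]{GT}, \cite[2.3, 2.4]{MT}}]\label{hill}
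Let $\md$ be $\kappa^+$-deconstructible. Then $\md$ is closed under extensions and arbitrary direct sums. Every $B\in\md$ has a family $\mathcal H$ of submodules such that $\mathcal H$ is closed under arbitrary sums, the small members of $\mathcal H$ cover $B$, and $H,B/H\in\md$ for all $H\in\mathcal H$.
\end{fact}

An \emph{abstract class} $\K=(\mk,\lek)$ is a class of modules with a partial order that refines the submodule relation, both invariant under isomorphisms. In particular, writing $A\lek B$ implies $A,B\in\mk$. A \emph{$\K$-embedding} is a monomorphism $f:A\to B$ with $f(A)\lek B$. The class is an \emph{AEC with $\LS(\K)\leq\kappa$} if the following hold.
\begin{itemize}
\item The union of a nonempty $\lek$-directed family is a $\lek$-extension of each member, and a $\lek$-submodule of each common $\lek$-extension of the members.
\item (Coherence) If $A\subseteq B$, $A\lek C$ and $B\lek C$, then $A\lek B$.
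\item Each subset $X$ of $B\in\mk$ lies in some $A\lek B$ with $|A|\leq|X|+\kappa$.
\end{itemize}
The first axiom is equivalent to the usual one for chains; see \cite{Bal}. By convention $\LS(\K)\geq\card(R)+\aleph_0$.

\begin{defin}
$\K$ is \emph{closed under direct sums} if $A\lek A\oplus C\lek B\oplus C$ whenever $A\lek B$ and $C\in\mk$. Here $A$ is identified with $A\oplus0$.
\end{defin}

When $\lek$ is $\leq_\M$, this says only that $\mk$ is closed under finite direct sums. If an AEC is closed under direct sums, then by taking directed unions we see that every nonempty direct sum of its members is a $\lek$-extension of each nonempty subsum.

\begin{hypothesis}\label{hyp}\
\begin{enumerate}
\item $\md$ is a $\kappa^+$-deconstructible class.
\item $\K=(\mk,\lek)$ is an AEC of modules with $\LS(\K)\leq\kappa$.
\item $\K$ is closed under direct sums.
\end{enumerate}
We write $\KD$ for the abstract class $(\mk\cap\md,\lek)$.
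\end{hypothesis}

The classes of \cite{MT} are those with $\K=(\rmod,\leq_\M)$. In general $\KD$ is not an AEC and does not have amalgamation \cite[2.25, 2.26]{MT}. In the rest of this section we assume only (1) and (2).

\subsection{Elementary submodels}
Let $\chi$ be a strong limit cardinal of sufficiently large cofinality. Expand $(H(\chi),\in)$ by a well-ordering and by predicates for $\mk$, $\lek$ and $\md$. An elementary submodel $N$ of this structure is \emph{suitable} if $\kappa\cup\{\kappa,R\}\subseteq N$. Then every small element of $N$ is a subset of $N$, and $B\cap N$ is a submodule of $B$ for every module $B\in N$. Because of the well-ordering, the intersection of two suitable models is suitable.

We call $N$ \emph{$\rho$-closed} if it contains as elements all its subsets of cardinality at most $\rho$. Every small subset of $H(\chi)$ lies in a small suitable model. For $\kappa\leq\rho<\operatorname{cf}(\chi)$, every subset of cardinality at most $2^\rho$ lies in a $\rho$-closed suitable model of cardinality $2^\rho$.

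The next lemma collects known arguments. For (2) see \cite[1.1]{Cox22}; part (3) is the local character argument of \cite{Maz23} and \cite[3.16]{MT}.

\begin{lemma}\label{trace}
Let $N$ be suitable and let $A\subseteq B$ be modules that belong to $N$.
\begin{enumerate}
\item If $B\in\mk$, then $B\cap N\lek B$.
\item If $B\in\md$, then $B\cap N$ and $B/(B\cap N)$ are in $\md$.
\item If $A\leq_\M B$, then $A+(B\cap N)\leq_\M B$.
\item Suppose $N$ is $\rho$-closed, $\rho\geq\kappa$, and $Y$ is a submodule of $B$ with $|Y|\leq\rho$. Then there is a homomorphism $r:Y\to B\cap N$ that fixes $Y\cap N$ pointwise and maps $Y\cap A$ into $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By elementarity and coherence, the small $\lek$-submodules of $B$ that belong to $N$ form a $\lek$-directed family with union $B\cap N$.

(2) Choose $\mathcal H\in N$ as in Fact \ref{hill}. Then $B\cap N$ is the sum of the small members of $\mathcal H\cap N$, so it belongs to $\mathcal H$.

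(3) There is nothing to prove for embeddings. Otherwise let $\varphi$ be one of the formulas defining $\leq_\M$, and suppose $B\models\varphi(\bar a+\bar b)$ with $\bar a$ in $A$ and $\bar b$ in $B\cap N$. By elementarity there is $\bar a_0$ in $A\cap N$ with $B\cap N\models\varphi(\bar a_0+\bar b)$. Subtracting gives $B\models\varphi(\bar a-\bar a_0)$, hence $A\models\varphi(\bar a-\bar a_0)$. Adding gives $A+(B\cap N)\models\varphi(\bar a+\bar b)$.

(4) Enumerate $Y$ as $(y_i)_{i<\rho}$. The following belong to $N$ by $\rho$-closure: the set of linear relations satisfied by the $y_i$, the set $\{i\mid y_i\in A\}$, and the function $\{(i,y_i)\mid y_i\in N\}$. By elementarity, $N$ contains a sequence $(y_i')_{i<\rho}$ in $B$ satisfying these relations, with $y_i'\in A$ whenever $y_i\in A$, and $y_i'=y_i$ whenever $y_i\in N$. Put $r(y_i)=y_i'$.
\end{proof}

\subsection{Abstract elementary classes and infinitary logic}
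A \emph{pair} $(B,A)$ is a module $B$ with a unary predicate for a submodule $A$. We write $\prec_{\infty,\kappa^+}$ for $L_{\infty,\kappa^+}$-elementary substructure.

Part (1) of the following lemma is essentially due to Shelah and Villaveces \cite{SV}, who work in a larger logic; Leung \cite{Leu} has the present bound with game quantifiers. Part (2) is due to Kueker \cite{Kue}. We include a proof of the form we need. It is not used in Section \ref{s-st}.

\begin{lemma}\label{def}\
\begin{enumerate}
\item There is a sentence $\psi\in L_{(2^\kappa)^+,\kappa^+}$ such that a pair $(B,A)$ satisfies $\psi$ if and only if $A\lek B$.
\item If $B\in\mk$ and $A\prec_{\infty,\kappa^+}B$, then $A\lek B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a module $Y$, define $S_\alpha(Y)$ by recursion on $\alpha$. It consists of the small submodules $M\in\mk$ of $Y$ such that, for all $\beta<\alpha$ and all small $X\subseteq Y$, there is $M'\in S_\beta(Y)$ with $M\lek M'$ and $X\subseteq M'$. Let $\Gamma_\alpha$ be the set of isomorphism types of inclusions $M\subseteq M'$ with $M,M'\in S_\alpha(Y)$ for some $Y$. The sets $\Gamma_\alpha$ decrease and $|\Gamma_0|\leq2^\kappa$. So we can fix $\alpha<(2^\kappa)^+$ with $\Gamma_\alpha=\Gamma_{\alpha+1}$.

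We claim that $M_0\lek M_1$ for every inclusion $M_0\subseteq M_1$ with type in $\Gamma_\alpha$. Since the type is in $\Gamma_{\alpha+1}$, there is $M_2\supseteq M_1$ such that $M_0\lek M_2$ and $M_1\subseteq M_2$ has type in $\Gamma_\alpha$. Repeating this gives a chain $(M_n)_{n<\omega}$ with $M_n\lek M_{n+2}$ for all $n$. Its union is a $\lek$-extension of both $M_0$ and $M_1$, and coherence proves the claim.

If $Y\in\mk$, then by induction every small $M\lek Y$ lies in every $S_\beta(Y)$. Conversely, each $M\in S_\alpha(Y)$ is contained in a small $M'\lek Y$, and $M\lek M'$ by the claim. Thus for $Y\in\mk$, the set $S_\alpha(Y)$ consists exactly of the small $\lek$-submodules of $Y$. Moreover, a module $Y$ is in $\mk$ if and only if each of its small subsets lies in a member of $S_\alpha(Y)$, because in that case $S_\alpha(Y)$ is $\lek$-directed by the claim. It follows that
\[
A\lek B\iff A,B\in\mk\text{ and }S_\alpha(A)\subseteq S_\alpha(B).
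\]

Whether $\kappa$-tuples $\bar x,\bar y$ enumerate submodules $M\lek M'$ depends only on their quantifier-free type, and there are at most $2^\kappa$ such types. By induction on $\beta\leq\alpha$, the condition that $\bar x$ enumerates a member of $S_\beta(Y)$ is therefore expressed in $Y$ by a formula of $L_{(2^\kappa)^+,\kappa^+}$. Both assertions follow.
\end{proof}

\subsection{Stability}
Let $\mathbf A$ be an abstract class. Consider triples $(b,A,B)$, where $B$ is in the class, $A$ is a submodule of $B$, and $b\in B$. A \emph{zigzag over $A$} is a finite sequence of triples $(c_i,A,C_i)$ in which consecutive terms are joined, in one direction or the other, by an $\mathbf A$-embedding that fixes $A$ pointwise and matches the distinguished elements. The \emph{Galois type} $\gtp(b/A;B)$ is the class of all triples joined to $(b,A,B)$ by a zigzag. This is equivalent to \cite[2.15]{MT}. If $\mathbf A$ satisfies coherence and $A\lek C_i$ for one term of a zigzag, then this holds for all terms.

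For $A$ in the class, $\gS(A)$ is the collection of types $\gtp(b/A;B)$ with $A\lek B$. The restriction of $\gtp(b/A;B)$ to $A_0\subseteq A$ is $\gtp(b/A_0;B)$. The class is \emph{stable in $\lambda$} if $|\gS(A)|\leq\lambda$ whenever $|A|=\lambda$. It is \emph{$\mu$-tame} if distinct members of $\gS(A)$ always have distinct restrictions to some $A_0\lek A$ in the class with $|A_0|\leq\mu$.

\begin{lemma}\label{count}
Let $\mu\geq\kappa$ and $|A|=\lambda=\lambda^\mu$. If every member of $\gS(A)$ has the form $\gtp(c/A;C)$ with $|C/A|\leq\mu$, then $|\gS(A)|\leq\lambda$.
\end{lemma}
\begin{proof}
Given $(c,A,C)$, choose an epimorphism $A\oplus R^{(\mu)}\to C$ that is the identity on $A$ and sends the first basis vector to $c$. Its kernel $L$ determines $(C,c)$ up to isomorphism over $A$, and hence determines the type. Since $L\cap A=0$, we have $|L|\leq\mu$. So there are at most $\lambda^\mu$ possibilities for $L$.
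\end{proof}

\section{Main results}

In Sections \ref{s-st} and \ref{s-tame} we assume Hypothesis \ref{hyp}, and that $\mk\cap\md$ is nonempty.

\subsection{Stability}\label{s-st}
By Lemma \ref{trace}(1),(2), each small subset of $B\in\mk\cap\md$ lies in a small $U\lek B$ with $U\in\md$. Let $(U_i)_{i\in I}$ list the small members of $\mk\cap\md$ up to isomorphism, each repeated $\aleph_0$ times, and put
\[
W=\bigoplus_{i\in I}U_i .
\]
Then $W\in\mk\cap\md$ and $|W|\leq2^\kappa$. The next lemma uses $W$ in the manner of the Eilenberg swindle.

\begin{lemma}[Absorption]\label{key}
Let $A\lek B$ be in $\mk\cap\md$, and let $N$ be a $\kappa$-closed suitable model with $A,B\in N$. Then
\[
\bigl(A+(B\cap N)\bigr)\oplus W\ \lek\ B\oplus W .
\]
\end{lemma}
\begin{proof}
Put $P=A+(B\cap N)$.

\emph{Claim.} For every small submodule $Z$ of $P$ there are a small $U\in\mk\cap\md$ and a small $M\lek B\oplus U$ with $Z\oplus0\subseteq M\subseteq P\oplus U$.

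Choose a small $Y\lek B$ with $Z\subseteq(Y\cap A)+(Y\cap N)$, and let $r:Y\to B\cap N$ be given by Lemma \ref{trace}(4). Then $z-r(z)\in A$ for every $z\in Z$. Choose a small $X\lek A$ containing all these differences, and a small $U\lek B$ in $\md$ containing $X+Y+r(Y)$. By coherence, $X\lek U$ and $Y\lek U$. Define
\[
e:X\oplus Y\to U\oplus U,\qquad e(x,y)=\bigl(x+r(y),\ x+r(y)-y\bigr).
\]
This map is the composite of the following four $\K$-embeddings:
\begin{itemize}
\item the inclusion $X\oplus Y\lek U\oplus Y$;
\item the automorphism $(u,y)\mapsto(u+r(y),y)$ of $U\oplus Y$;
\item the inclusion $U\oplus Y\lek U\oplus U$;
\item the automorphism $(u,v)\mapsto(u,u-v)$ of $U\oplus U$.
\end{itemize}
So its image $M$ satisfies $M\lek U\oplus U\lek B\oplus U$. Since $x+r(y)\in A+(B\cap N)$, we have $M\subseteq P\oplus U$. Finally, $e(z-r(z),z)=(z,0)$ for $z\in Z$. This proves the claim.

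For finite nonempty $F\subseteq I$ let $W_F=\bigoplus_{i\in F}U_i$. Let $\mathcal S$ be the family of small $\lek$-submodules of $B\oplus W$ that are contained in $P\oplus W_F$ for some such $F$. Given $F$ and a small submodule $Z$ of $P$, take $U$ and $M$ from the claim, and identify $U$ with some $U_i$, $i\notin F$. Then
\[
Z\oplus W_F\ \subseteq\ M\oplus W_F\ \lek\ B\oplus U_i\oplus W_F\ \lek\ B\oplus W,
\]
and $M\oplus W_F\in\mathcal S$. Any two members of $\mathcal S$ lie in a common module of the form $Z\oplus W_F$, and so does any element of $P\oplus W$. Hence $\mathcal S$ is directed by inclusion and has union $P\oplus W$. By coherence it is $\lek$-directed, so $P\oplus W\lek B\oplus W$.
\end{proof}

\begin{theorem}\label{st}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item If $\lambda^{2^\kappa}=\lambda$, then $\KD$ is stable in $\lambda$.
\item If $\K=(\rmod,\leq_\M)$ and $\lambda^\kappa=\lambda$, then $\KD$ is stable in $\lambda$.
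\end{enumerate}
\end{theorem}
\begin{proof}
Let $A\lek B$ be in $\mk\cap\md$, with $|A|=\lambda$, and let $b\in B$. Take a suitable $N$ containing $A$, $B$ and $b$ as elements. In case (1) let $N$ be $\kappa$-closed of cardinality $2^\kappa$, and in case (2) let it be small. Put $P=A+(B\cap N)$. Since $P/(B\cap N)\cong A/(A\cap N)$, Lemma \ref{trace}(2) and closure under extensions give $P\in\md$.

(1) By Lemma \ref{key}, $B\lek B\oplus W\succcurlyeq P\oplus W$, and all three modules are in $\mk\cap\md$. Therefore
\[
\gtp(b/A;B)=\gtp(b/A;P\oplus W).
\]
As $|(P\oplus W)/A|\leq2^\kappa$, Lemma \ref{count} applies with $\mu=2^\kappa$.

(2) By Lemma \ref{trace}(3), $P\leq_\M B$, so $\gtp(b/A;B)=\gtp(b/A;P)$. As $P/A$ is small, Lemma \ref{count} applies with $\mu=\kappa$.
\end{proof}

Taking $\md=\rmod$, we obtain the announced answer to Question \ref{mainq}.

\begin{cor}\label{sums}
Let $\K=(\mk,\leq_\M)$ be an AEC such that $\mk$ is closed under finite direct sums. Then $\K$ is stable in every $\lambda$ with $\lambda^{2^{\LS(\K)}}=\lambda$.
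\end{cor}

The cardinal arithmetic in Theorem \ref{st}(1) and Corollary \ref{sums} is optimal.

\begin{example}\label{sharp}
For every infinite $\kappa$ we construct a ring $R$ of cardinality $\kappa$ and a class $\mk$ closed under direct sums with the following property. For each choice of $\M$, the class $(\mk,\leq_\M)$ is an AEC with L\"owenheim--Skolem number $\kappa$, and it is stable in $\lambda\geq2^\kappa$ if and only if $\lambda^{2^\kappa}=\lambda$.

Let $R$ be the path algebra over $\mathbb F_2$ of the quiver with vertices $1,2,3$ and arrows
\[
f:1\to2,\qquad g:1\to3,\qquad t_{i,\varepsilon}:1\to3,\qquad u_{i,\varepsilon}:2\to3\qquad(i<\kappa,\ \varepsilon\in\mathbb F_2).
\]
We view modules as representations $M=M_1\oplus M_2\oplus M_3$ and arrows as linear maps. For $\eta:\kappa\to\mathbb F_2$ put
\[
E_\eta(M)=\bigcap_{i<\kappa}\ker t_{i,\eta(i)}\subseteq M_1,\qquad H_\eta(M)=\bigcap_{i<\kappa}\ker u_{i,\eta(i)}\subseteq M_2 .
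\]
Let $\mk$ consist of the modules $M$ such that $H_\eta(M)\cap H_\zeta(M)=0$ for $\eta\neq\zeta$, and $f$ maps $E_\eta(M)$ bijectively onto $H_\eta(M)$ for every $\eta$.

This class is closed under direct sums and directed unions. In $M\in\mk$, sending each nonzero $x\in H_\eta(M)$ to its preimage in $E_\eta(M)$ defines a single partial function. Any submodule closed under this function is in $\mk$. Alternating this closure with purification $\omega$ times shows that $(\mk,\leq_\M)$ is an AEC with L\"owenheim--Skolem number $\kappa$.

Fix $\lambda\geq2^\kappa$. Below, $\eta$ ranges over functions $\kappa\to\mathbb F_2$, $\tau$ over $\lambda$, and $J$ over finite subsets of $\kappa$. Let $A$ have basis $y_{\eta,\tau,J}$ at vertex $1$, basis $a_\eta,b_J$ at vertex $2$, and basis $c_\tau,d,e_\eta,y^*_{\eta,\tau,J},b_J^*$ at vertex $3$. The arrows act by
\begin{gather*}
f(y_{\eta,\tau,J})=b_J+a_\eta,\qquad g(y_{\eta,\tau,J})=c_\tau,\qquad u_{i,\varepsilon}(a_\eta)=d+(\eta(i)+\varepsilon)e_\eta,\\
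t_{i,\varepsilon}(y_{\eta,\tau,J})=\begin{cases}(\eta(i)+\varepsilon)e_\eta&i\in J,\\ y^*_{\eta,\tau,J}&i\notin J,\end{cases}
\qquad
u_{i,\varepsilon}(b_J)=\begin{cases}d&i\in J,\\ b_J^*&i\notin J.\end{cases}
\end{gather*}
Thus $|A|=\lambda$. For each function $h:\mathbb F_2^\kappa\to\lambda$, obtain $B_h$ from $A$ by adding basis vectors $y_\eta$ at vertex $1$ and $b$ at vertex $2$, with
\[
f(y_\eta)=b+a_\eta,\qquad g(y_\eta)=c_{h(\eta)},\qquad t_{i,\varepsilon}(y_\eta)=(\eta(i)+\varepsilon)e_\eta,\qquad u_{i,\varepsilon}(b)=d .
\]

An element of $E_\zeta(B_h)$ or $H_\zeta(B_h)$ involves no basis vector indexed by a set $J$: choose $i$ outside the finitely many sets $J$ that occur, and look at the starred coordinates of its image. Comparing the coefficients of the $e_\eta$ and of $d$ then gives
\[
E_\zeta(B_h)=\{0,y_\zeta\},\qquad H_\zeta(B_h)=\{0,b+a_\zeta\},\qquad E_\zeta(A)=H_\zeta(A)=0 .
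\]
Hence $A,B_h\in\mk$. For each $J$, consider the linear retraction $B_h\to A$ given by $b\mapsto b_J$ and $y_\eta\mapsto y_{\eta,h(\eta),J}$. It respects the vertices and commutes with $f$, $g$, and all $t_{i,\varepsilon},u_{i,\varepsilon}$ with $i\in J$. A finite system of equations involves only finitely many arrows, so $A$ is pure in $B_h$.

For $A\subseteq C\in\mk$ and $x\in C$, consider the statement
\[
\text{there is $y\in E_\eta(C)$ with $f(y)=x+a_\eta$ and $g(y)=c_\tau$.}
\]
Embeddings over $A$ between members of $\mk$ preserve it. They also reflect it, because they reflect membership in $H_\eta$, and preimages in $E_\eta$ exist and are unique. So its truth depends only on $\gtp(x/A;C)$. It holds for $b$ in $B_h$ exactly when $\tau=h(\eta)$. Therefore $|\gS(A)|\geq\lambda^{2^\kappa}$. Together with Corollary \ref{sums}, this proves the assertion.
\end{example}

\begin{remark}
The class of Example \ref{sharp} has none of the closure properties used in earlier work.

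It fails amalgamation. In an amalgam of $B_h$ and $B_{h'}$ over $A$, the difference of the two copies of $b$ lies in every $H_\eta$. So it is $0$, which forces $h=h'$.

It is not closed under pure submodules. Otherwise the proof of Theorem \ref{st}(2) would make it stable in $\lambda=\beth_{\kappa^+}(\kappa)$, whereas $\lambda^{2^\kappa}>\lambda$ for this $\lambda$.

It is not closed under pure extensions. Let $M$ have bases $y,y_J$; $x$; and $d,e,y_J^*$ at the three vertices. Put $g=0$, $f(y)=x$, $f(y_J)=0$, $u_{i,\varepsilon}(x)=\varepsilon e$ and $t_{i,\varepsilon}(y)=d+\varepsilon e$. Let $t_{i,\varepsilon}(y_J)$ be $d$ for $i\in J$ and $y^*_J$ otherwise. The submodule $M'$ spanned by $d$ and all $y_J,y_J^*$ is pure, as the linear retractions $y\mapsto y_J$, $x,e\mapsto0$ show. Both $M'$ and $M/M'$ are in $\mk$. But for $\eta=0$ we have $x\in H_\eta(M)$ and $E_\eta(M)=0$.
\end{remark}

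\subsection{Tameness}\label{s-tame}
Without amalgamation, equality of types over a submodule is witnessed by a zigzag of arbitrary finite length. We push the whole zigzag out to the larger base.

\begin{theorem}\label{tame}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item $\KD$ is $2^{2^\kappa}$-tame.
\item If $\K=(\rmod,\leq_\M)$, then $\KD$ is $\kappa$-tame.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p=\gtp(b/A;B)$ and $q=\gtp(b'/A;B')$ be in $\gS(A)$. Take $\chi$ so large that whenever $p\rest X=q\rest X$ for a submodule $X$ of $A$, some zigzag witnessing this belongs to $H(\chi)$. We begin with the simpler case.

(2) Let $N$ be a small suitable model with $A,B,B',b,b'\in N$, and put $A_0=A\cap N$. By Lemma \ref{trace}, $A_0\leq_\M A$ and $A_0,A/A_0\in\md$. Suppose $p\rest A_0=q\rest A_0$. Then there is a zigzag $(c_i,A_0,E_i)_{i\leq n}$ in $\KD$ from $(b,A_0,B\cap N)$ to $(b',A_0,B'\cap N)$.

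Each pushout $A\oplus_{A_0}E_i$ has a submodule $E_i$ with quotient $A/A_0$, so it is in $\md$. The induced maps between these modules are pushouts of the maps of the zigzag, so they are in $\M$. We obtain a zigzag over $A$ with ends $A+(B\cap N)$ and $A+(B'\cap N)$. These are $\leq_\M$-submodules of $B$ and $B'$ by Lemma \ref{trace}(3). Hence $p=q$.

(1) Put $\theta=2^\kappa$ and let $\psi$ be as in Lemma \ref{def}. Let $N_1$ be a $\theta$-closed suitable model of cardinality $2^\theta$ with $A,B,B',b,b',W,\psi\in N_1$. Then $A_1=A\cap N_1$ is a $\lek$-submodule of $A$ that lies in $\md$. Suppose $p\rest A_1=q\rest A_1$. We show that $p=q$.

\emph{Step 1: shrinking the zigzag.} Choose a zigzag $(c_i,A_1,C_i)_{i\leq n}$ in $H(\chi)$, with $n\geq1$, from $(b,A_1,B\cap N_1)$ to $(b',A_1,B'\cap N_1)$. By coherence, $A_1\lek C_i$ for all $i$. Let $N_2$ be a $\kappa$-closed suitable model of cardinality $\theta$ whose elements include $A,B,B'$, the zigzag and its maps. Then $N=N_1\cap N_2$ is suitable and $\kappa$-closed. Put
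\[
A_0=A\cap N=A_1\cap N_2,\qquad E_i=C_i\cap N_2 .
\]
We have $E_0=B\cap N$, $E_n=B'\cap N$, $c_i\in E_i$ and $E_i\cap A_1=A_0$. By Lemma \ref{trace}(2), $A/A_0$ and all the $E_i$ are in $\md$. Hence
\[
G_i=(A\oplus_{A_0}E_i)\oplus W
\]
is in $\md$. Each map $f:C_i\to C_j$ of the zigzag restricts to a monomorphism $E_i\to E_j$. This induces a monomorphism $g:G_i\to G_j$ that fixes $A$ and $W$ and sends $c_i$ to $c_j$.

\emph{Step 2: the maps $g$ are strong over $A_1$.} Let $G_i^1$ be the submodule of $G_i$ generated by $A_1$, $E_i$ and $W$. It is canonically isomorphic to the submodule $(A_1+E_i)\oplus W$ of $C_i\oplus W$, which is a $\lek$-submodule by Lemma \ref{key} applied to $N_2$. Under these isomorphisms, $g\rest G_i^1$ is a restriction of the $\K$-embedding $f\oplus\id_W$. By coherence,
\[
g(G_i^1)\lek G_j^1 .
\]

\emph{Step 3: reflection.} The diagram formed by $A_0$ and the $E_i$ has cardinality at most $\theta$, and $A_0\subseteq N_1$. As $N_1$ is $\theta$-closed, it contains a copy of this diagram over $A_0$. So we may compute the $G_i$, their canonical maps, and the maps $g$ inside $N_1$. The copies of the $E_i$, and $W$, are then subsets of $N_1$. By elementarity,
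\[
G_j\cap N_1=G_j^1\qquad\text{and}\qquad g(G_i)\cap N_1=g(G_i^1).
\]
The sentence $\psi$ has at most $\theta$ subformulas, so they all belong to $N_1$. Since $N_1$ is $\kappa$-closed, the Tarski--Vaught test shows that a pair belonging to $N_1$ satisfies $\psi$ if and only if its intersection with $N_1$ does. By Step 2, $(G_j,g(G_i))\models\psi$. Thus each $G_i$ is in $\mk\cap\md$ and each $g$ is a $\K$-embedding.

We have shown that $(c_i,A,G_i)_{i\leq n}$ is a zigzag in $\KD$. By Lemma \ref{key} applied to $N$,
\[
G_0\cong\bigl(A+(B\cap N)\bigr)\oplus W\ \lek\ B\oplus W\ \succcurlyeq\ B ,
\]
where the isomorphism fixes $A$ and $b$. So the first term of the zigzag has type $p$. Likewise the last has type $q$, and $p=q$.
\end{proof}

The classes in the next corollary are deconstructible by \cite[Chap.~8]{GT}. It applies in particular to the classes without amalgamation in \cite[2.24, 2.25]{MT}.

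\begin{cor}
For every choice of $\M$ and every $n\geq0$, the following classes are tame: the free modules, the torsion-free modules, the modules of projective dimension at most $n$, the modules of flat dimension at most $n$, and, if $R$ is right noetherian, the modules of injective dimension at most $n$.
\end{cor}

\subsection{Amalgamation}
We now drop closure under direct sums and take $\md=\rmod$. So $\K$ is any AEC of modules with $\LS(\K)\leq\kappa$. It has \emph{amalgamation} if any two $\K$-embeddings with a common domain can be completed to a commutative square of $\K$-embeddings.

A module $B$ is elementarily equivalent to $B/B_0\oplus B_0$ whenever $B_0$ is pure in $B$; see \cite[Chap.~2]{Pre}. We need an infinitary version of this fact for pairs. Write $\equiv_\alpha$ for agreement on all $L_{\infty,\kappa^+}$-sentences of quantifier rank at most $\alpha$.

\begin{lemma}[Splitting]\label{split}
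Let $N$ be a $\beth_\alpha(\kappa)$-closed suitable model and let $A\subseteq B$ be modules that belong to $N$. Put
\[
A_0=A\cap N,\quad B_0=B\cap N,\quad P=A+B_0,\quad \bar A=P/B_0,\quad \bar B=B/B_0 .
\]
Then $(B,A)\equiv_\alpha(\bar B\oplus B_0,\bar A\oplus A_0)$ and $(B,P)\equiv_\alpha(\bar B\oplus B_0,\bar A\oplus B_0)$.
\end{lemma}
\begin{proof}
Let $\pi:B\to\bar B$ be the projection. A \emph{section} on a submodule $Z$ of $\bar B$ is a homomorphism $s:Z\to B$ with $\pi s=\id_Z$ and $s(Z\cap\bar A)\subseteq A$.

Sections exist whenever $|Z|\leq\beth_\alpha(\kappa)$. Indeed, choose a submodule $Y$ of $B$ with $|Y|\leq\beth_\alpha(\kappa)$, $\pi(Y)=Z$ and $\pi(Y\cap A)=Z\cap\bar A$. Take $r$ from Lemma \ref{trace}(4) and put $s(\pi(y))=y-r(y)$.

For $\beta\leq\alpha$, call a section $s$ on a small $Z$ \emph{$\beta$-good} if it extends to a section on each submodule of $\bar B$ that contains $Z$ and has cardinality at most $\beth_\beta(\kappa)$. By the previous paragraph, the section on $0$ is $\alpha$-good.

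\emph{Claim.} If $s$ is a $\beta$-good section on $Z$, $\gamma<\beta$, and $Z'\supseteq Z$ is small, then $s$ extends to a $\gamma$-good section on $Z'$.

Put $\rho=\beth_\gamma(\kappa)$. The pairs $(V,V\cap\bar A)$ with $Z'\subseteq V\subseteq\bar B$ and $|V|\leq\rho$ have at most $2^\rho$ isomorphism types over $Z'$. Choose a representative of each type and let $V^*$ be their sum. Since $|V^*|\leq2^\rho\leq\beth_\beta(\kappa)$, we can extend $s$ to a section $s^*$ on $V^*$. Given any $V$ as above, let $j:V\to V'$ be an isomorphism of pairs over $Z'$ onto its representative, and let $t$ be a section on $V+V'$. On $V'$, the map $s^*-t$ takes values in $B_0$ and sends $V'\cap\bar A$ into $A$. Hence
\[
t\rest V+(s^*-t)\circ j
\]
is a section on $V$. It agrees with $s^*$ on $Z'$. So $s^*\rest Z'$ is $\gamma$-good, which proves the claim.

A section $s$ on $Z$ gives an isomorphism
\[
\sigma_s:Z\oplus B_0\to\pi^{-1}(Z),\qquad \sigma_s(z,y)=s(z)+y .
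\]
Here $\sigma_s(z,y)\in P$ if and only if $z\in\bar A$, and $\sigma_s(z,y)\in A$ if and only if $z\in\bar A$ and $y\in A_0$. So $\sigma_s$ is a partial isomorphism for both of the equivalences to be proved. Every small subset of $\bar B\oplus B_0$ lies in $Z'\oplus B_0$ for some small $Z'$, and every small subset of $B$ lies in $\pi^{-1}(Z')$ for some small $Z'$. The claim therefore gives the back-and-forth property. By induction on formulas, $\sigma_s$ preserves formulas of quantifier rank at most $\beta$ whenever $s$ is $\beta$-good. Apply this to the section on $0$.
\end{proof}

Call $M\in\mk$ \emph{homogeneous} if, whenever $X\lek M$ and $X\lek Y$ with $Y$ small, there is a $\K$-embedding $Y\to M$ fixing $X$.

\begin{lemma}\label{hom}\
\begin{enumerate}
\item If $\K$ has amalgamation and $|A|=\lambda=\lambda^\kappa$, then $A\in\mk$ has a homogeneous $\lek$-extension of cardinality $\lambda$.
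\item If $M$ is homogeneous and belongs to a $\kappa$-closed suitable $N$, then $M\cap N$ is homogeneous.
\item If $M\lek M'$ are homogeneous and $(E,F)$ is any pair, then
\[
(E\oplus M,F\oplus M)\prec_{\infty,\kappa^+}(E\oplus M',F\oplus M').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a module $M$ of cardinality $\lambda$ there are, up to isomorphism over $X$, at most $\lambda^\kappa\cdot2^\kappa=\lambda$ extensions $X\lek Y$ with $X\lek M$ and $Y$ small. Amalgamate them with $M$ one at a time, keeping the cardinality at $\lambda$. Repeat this $\kappa^+$ times, starting from $A$, and take the union.

(2) A small $X\lek M\cap N$ belongs to $N$, and so does a copy of $Y$ over $X$. By elementarity, $N$ contains a $\K$-embedding of this copy into $M$ over $X$. Its image lies in $M\cap N$, and is a $\lek$-submodule of it by coherence.

(3) By homogeneity, the isomorphisms $f$ from small $\lek$-submodules of $M$ onto small $\lek$-submodules of $M'$ form a back-and-forth system for small sets. It contains $\id_X$ for every small $X\lek M$. The maps $\id_E\oplus f$ form such a system between the two pairs.
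\end{proof}

\begin{theorem}\label{ap}
Let $\K$ be an AEC of modules with amalgamation and $\LS(\K)\leq\kappa$. There is $\mu<\beth_{(2^\kappa)^+}$ such that $\K$ is stable in every $\lambda$ with $\lambda^\mu=\lambda$.
\end{theorem}
\begin{proof}
Let $\alpha<(2^\kappa)^+$ be the quantifier rank of the sentence $\psi$ of Lemma \ref{def}, and put $\mu=\beth_{\alpha+1}(\kappa)$. Then $\mu<\beth_{(2^\kappa)^+}$. Let $A\in\mk$ have cardinality $\lambda=\lambda^\mu$.

By amalgamation, every member of $\gS(A)$ is the restriction of a type over any given $\lek$-extension of $A$. So by Lemma \ref{hom}(1) we may assume that $A$ is homogeneous. By the same lemma, each member of $\gS(A)$ has the form $\gtp(b/A;B)$ with $B$ homogeneous.

Let $N$ be a $\beth_\alpha(\kappa)$-closed suitable model of cardinality $\mu$ with $A,B,b\in N$, and use the notation of Lemma \ref{split}. We show that $P\lek B$. By Lemma \ref{trace}(1), coherence and Lemma \ref{hom}(2), $A_0\lek B_0$ and both are homogeneous.

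Since $(B,A)\models\psi$, the first equivalence of Lemma \ref{split} gives
\[
\bar A\oplus A_0\lek\bar B\oplus B_0 .
\]
In particular $\bar B\oplus B_0\in\mk$. By Lemma \ref{hom}(3),
\begin{equation}\label{eq}
(\bar B\oplus A_0,\bar A\oplus A_0)\prec_{\infty,\kappa^+}(\bar B\oplus B_0,\bar A\oplus B_0).
\end{equation}
Forgetting the predicate and using Lemma \ref{def}(2), we get $\bar B\oplus A_0\lek\bar B\oplus B_0$. Coherence now yields
\[
\bar A\oplus A_0\lek\bar B\oplus A_0 .
\]
Thus the left side of \eqref{eq} satisfies $\psi$, and so does the right side. By the second equivalence of Lemma \ref{split}, $(B,P)\models\psi$. That is, $P\lek B$.

Hence $\gtp(b/A;B)=\gtp(b/A;P)$, where $|P/A|\leq\mu$. Lemma \ref{count} completes the proof.
\end{proof}

\begin{remark}
It suffices in Theorem \ref{ap} to have amalgamation for modules of cardinality at least $\kappa$. These modules form an AEC with L\"owenheim--Skolem number $\kappa$, and passing to it does not change the types over them. We do not know whether the bound on $\mu$ in Theorem \ref{ap}, or the cardinal $2^{2^\kappa}$ in Theorem \ref{tame}(1), can be lowered.
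\end{remark}

\end{document}
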